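\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm,includeheadfoot]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\close}{\overline{\Omega}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\ds}{\,\mathrm{d}\sigma}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{{\mathcal{G}^*}}
\newcommand{\TT}{{\mathcal{T}^*}}
\newcommand{\WH}{W^{1,\mathcal{H}}(\Omega)}
\newcommand{\WHz}{W^{1,\mathcal{H}}_0(\Omega)}

\title[A modular inequality for double phase problems]
{A modular inequality for double phase problems with variable exponents and short proofs of critical embeddings and a priori bounds}
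\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the embedding and boundedness theorems of Ho-Winkert for double phase problems with variable exponents. Starting from the classical Sobolev and trace inequalities in $W^{1,1}(\Omega)$, we bound the critical modulars in the domain and on the boundary by superlinear powers of the energy. This inequality contains the critical embeddings. Since it holds on the whole domain, it also removes the localization from the De Giorgi method, and a single recursion treats Dirichlet and nonlinear boundary conditions with subcritical and critical growth.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{HW}, Ho-Winkert identified the critical growth belonging to the double phase operator with variable exponents
\begin{align*}
	\operatorname{div}\left(|\nabla u|^{p(x)-2}\nabla u+\mu(x)|\nabla u|^{q(x)-2}\nabla u\right),
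\end{align*}
whose functional setting is due to Crespo-Blanco-Gasi\'nski-Harjulehto-Winkert \cite{CGHW}. Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain with Lipschitz boundary $\Gamma$. For $1<r<N$ put $r^*:=\frac{Nr}{N-r}$ and $r_*:=\frac{(N-1)r}{N-r}$, and for $(x,t)\in\close\times[0,\infty)$ let
\begin{align*}
	\HH(x,t)&:=t^{p(x)}+\mu(x)t^{q(x)},\\
	\GG(x,t)&:=t^{p^*(x)}+\mu(x)^{\frac{q^*(x)}{q(x)}}t^{q^*(x)},\qquad
	\TT(x,t):=t^{p_*(x)}+\mu(x)^{\frac{q_*(x)}{q(x)}}t^{q_*(x)}.
\end{align*}
For Lipschitz functions $p,q,\mu$ with $\mu\geq 0$, $1<p<q<N$ and $\frac qp<1+\frac1N$ on $\close$, they proved that
\begin{align}\label{emb}
	\WH\hookrightarrow L^{\GG}(\Omega)\quad\text{and}\quad \WH\hookrightarrow L^{\TT}(\Gamma).
\end{align}
They then considered the Dirichlet problem
\begin{align}\label{PD}
	-\operatorname{div}\mathcal{A}(x,u,\nabla u)=\mathcal{B}(x,u,\nabla u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma,
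\end{align}
and, with $\nu$ the outer unit normal, the Neumann problem
\begin{align}\label{PN}
	-\operatorname{div}\mathcal{A}(x,u,\nabla u)=\mathcal{B}(x,u,\nabla u)\ \text{ in }\Omega,\qquad \mathcal{A}(x,u,\nabla u)\cdot\nu=\mathcal{C}(x,u)\ \text{ on }\Gamma.
\end{align}
Their four theorems state that weak solutions of either problem are bounded under the critical growth described by $\GG$ and $\TT$, and satisfy an a priori estimate under subcritical growth.

Our objective is to derive \eqref{emb} and all four theorems from one elementary inequality,
\begin{align}\label{main}
	\int_\Omega\GG(x,|u|)\dx+\int_\Gamma\TT(x,|u|)\ds\le C\left(\varrho(u)^{1+\eps}+\varrho(u)^{m}\right),
\end{align}
where $m>1+\eps>1$ are explicit constants and
\begin{align*}
	\varrho(u):=\int_\Omega\big[\HH(x,|\nabla u|)+|u|\big]\dx.
\end{align*}
The point is that both powers in \eqref{main} exceed one, however much $p$ and $q$ oscillate. If one converts the first norm inequality in \eqref{emb} into modulars in the usual way, the power obtained for small $u$ is $\min p^*/\max q$, which can be less than one. The proofs in \cite{HW} get around this by covering $\Omega$ with small Lipschitz subdomains and passing between norms and modulars on each of them. With \eqref{main} neither step is needed. Moreover, we iterate on the tails of one fixed finite measure instead of on truncated energies. The four iterations of \cite{HW}, two of which are split into even and odd indices, are thereby replaced by one.

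Let us relate this to earlier work. In \cite{HW} the embeddings \eqref{emb} are deduced from general theorems of Fan \cite{Fan} and Liu-Wang-Zhao \cite{LWZ} on Sobolev conjugate functions. The first embedding was extended to more general domains by Ha-Ho \cite{HH}, and it is also covered by the much more general theorem of Cianchi-Diening \cite{CD}, which rests on Riesz potential estimates. Closest to \eqref{main} is a modular bound for the integral over a cube recorded by Ha-Ho-Quan-Sim \cite[proof of Proposition 2.7]{HHQS}. Its right-hand side contains an additive constant, so it does not tend to zero with the energy. The localization method appears in Winkert-Zacher \cite{WZ} (subcritical $p(\cdot)$-growth) and Ho-Kim-Winkert-Zhang \cite{HKWZ} (critical $p(\cdot)$-growth), and it is still used in \cite{HHQS} (problems in $\R^N$) and in Ho-Kim-Winkert \cite{HKW} (logarithmic double phase problems). We also refer to Barletta-Cianchi-Marino \cite{BCM} (Orlicz growth independent of $x$) and Missaoui-Bahrouni-Ounaies \cite{MBO} (Musielak-Orlicz growth with a global restriction on the growth indices).

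Three of the ideas used below are known. Applying the $W^{1,1}$-inequality to a power of the target function is the method of Donaldson-Trudinger \cite{DT}, adapted to $x$-dependent functions in \cite{Fan,LWZ}. The iteration over levels goes back to De Giorgi \cite{DG} and Stampacchia \cite{St}. In the critical case we start it at a high level depending on the solution, as in \cite{HKWZ,HW}. What we add is the pointwise estimate of Lemma \ref{lem-point}, which yields the superlinear form \eqref{main}, and the reduction of all cases to Proposition \ref{prop-crit}. No embedding theorem for variable exponent or Musielak-Orlicz spaces is used, and the borderline case $\max\frac qp=1+\frac1N$ is included at no cost.

Section \ref{S2} fixes the hypotheses and lists the classical facts we need. In Section \ref{S3} we prove \eqref{main} and obtain the continuous and compact embeddings of \cite[Propositions 3.4 and 3.6--3.8]{HW}. Section \ref{S4} contains the iteration and the a priori bounds of \cite[Theorems 4.2 and 4.3]{HW}, and Section \ref{S5} gives the critical results \cite[Theorems 5.1 and 5.2]{HW}. We do not revisit the optimality of the exponents \cite[Proposition 3.5]{HW}, a separate scaling argument on which none of these results depends.

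\section{Preliminaries and notation}\label{S2}

For $f\in C(\close)$ we write $f^-:=\min_{\close}f$ and $f^+:=\max_{\close}f$. We set $r':=\frac{r}{r-1}$ and $t_+:=\max\{t,0\}$, denote the surface measure on $\Gamma$ by $\sigma$, and often omit the argument $x$ of $\mu$ and of the exponents. Our assumptions are the following:
\begin{enumerate}
	\item[(H)] $p,q,\mu\in C^{0,1}(\close)$ satisfy $\mu\ge0$, $1<p<q<N$ and $\frac qp\le1+\frac1N$ on $\close$.
	\item[(E)] $r,s,\ell,h\in C(\close)$ satisfy $1<r\le p^*$, $1<s\le q^*$, $1<\ell\le p_*$ and $1<h\le q_*$ on $\close$.
\end{enumerate}
The letter $C$ stands for positive constants that depend only on $\Omega$ and on the exponents, weight and constants in the hypotheses. We fix
\begin{align*}
	m:=(q^*)^+,\qquad \delta:=1-\frac1{p^-},\qquad \eps:=\frac{\delta}{N-1},\qquad\text{so that}\quad 1<1+\eps<N'<m.
\end{align*}
With the exponents in (E) we associate the functions
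\begin{align*}
	\Psi(x,t):=t^{r}+\mu^{\frac sq}t^{s},\qquad \Upsilon(x,t):=t^{\ell}+\mu^{\frac hq}t^{h}
\end{align*}
and the number
\begin{align*}
	\eta:=1-\max_{\close}\max\left\{\frac r{p^*},\frac s{q^*},\frac\ell{p_*},\frac h{q_*}\right\}\in[0,1).
\end{align*}
Thus $\eta>0$ exactly when all four upper bounds in (E) are strict on $\close$. Each summand of $\Psi$ is a power, with exponent at most $1-\eta$, of the corresponding summand of $\GG$, and likewise for $\Upsilon$ and $\TT$. Hence
\begin{align}\label{comp}
	1+\Psi\le3(1+\GG)^{1-\eta}\quad\text{and}\quad1+\Upsilon\le3(1+\TT)^{1-\eta}.
\end{align}

Let $\Phi$ be one of $\HH,\GG,\TT,\Psi,\Upsilon$. All exponents of $t$ lie in $[1,m]$, so
\begin{align}\label{scal}
	\lambda^m\Phi(x,t)\le\Phi(x,\lambda t)\le\lambda\Phi(x,t)\quad\text{for }0<\lambda\le1.
\end{align}
The space $L^\Phi(\Omega)$ consists of the measurable functions with $\rho_\Phi(u):=\int_\Omega\Phi(x,|u|)\dx<\infty$, and its norm is $\|u\|_{\Phi,\Omega}:=\inf\{\lambda>0:\rho_\Phi(u/\lambda)\le1\}$. From \eqref{scal} we get
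\begin{align}\label{normmod}
	\rho_\Phi(u)\le\max\left\{\|u\|_{\Phi,\Omega},\|u\|_{\Phi,\Omega}^m\right\}\quad\text{and}\quad
	\|u\|_{\Phi,\Omega}\le\max\left\{\rho_\Phi(u),\rho_\Phi(u)^{\frac1m}\right\}.
\end{align}
The same definitions and inequalities apply on $\Gamma$. The space $\WH$ consists of all $u\in W^{1,1}(\Omega)$ with $u,|\nabla u|\in L^\HH(\Omega)$, normed by $\|u\|_{\HH,\Omega}+\|\nabla u\|_{\HH,\Omega}$, and $\WHz$ is the closure of $C_c^\infty(\Omega)$ in it. Since $t^{p^-}\le1+\HH(x,t)$, we have $\WH\hookrightarrow W^{1,p^-}(\Omega)$. Values on $\Gamma$ are understood as traces.

We use three classical facts about bounded Lipschitz domains, see Evans-Gariepy \cite[Chapter 4]{EG} and Ne\v{c}as \cite[Chapter 2]{Ne}. First,
\begin{align}\label{W11}
	\|w\|_{L^{N'}(\Omega)}+\|w\|_{L^1(\Gamma)}\le C\int_\Omega\big(|w|+|\nabla w|\big)\dx\quad\text{for all }w\in W^{1,1}(\Omega).
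\end{align}
Second, if $U\in W^{1,1}(\Omega;\R^d)$ takes its values in a compact box and $F$ is of class $C^1$ near that box, then $F(U)\in W^{1,1}(\Omega)$, the chain rule holds, and the trace of $F(U)$ is $F$ of the trace of $U$. The corresponding rules hold for absolute values and truncations of functions in $W^{1,1}(\Omega)$. Third, $W^{1,p^-}(\Omega)$ embeds compactly into $L^1(\Omega)$ and $L^1(\Gamma)$. The last fact is needed only for the compactness in Proposition \ref{prop-emb}.

\section{A modular inequality and embedding results for $W^{1,\mathcal{H}}(\Omega)$}\label{S3}

In this section we apply \eqref{W11} to $w=\TT(\cdot,|u|)$. The following lemma estimates the resulting integrand. It is the only place where the bound on $\frac qp$ enters.

\begin{lemma}\label{lem-point}
	Suppose \textup{(H)}. For a.\,a.\,$x\in\Omega$ and all $t>0$, $y\ge0$ we have
	\begin{align*}
		\TT(x,t)+|\nabla_x\TT(x,t)|+y\,\partial_t\TT(x,t)\le C\,G^{\delta}S^{1-\delta},
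	\end{align*}
	where $G:=\GG(x,t)$ and $S:=G+\HH(x,y)+t$.
\end{lemma}

\begin{proof}
	Write $T:=\TT(x,t)$. We have $\partial_tT\le mT/t$, $p_*-1=p^*/p'$ and $q_*-1=q^*/q'$. Therefore
	\begin{align*}
		\frac{y\,\partial_tT}{m}
		&\le\big(t^{p^*}\big)^{\frac1{p'}}\big(y^p\big)^{\frac1p}+\Big(\mu^{\frac{q^*}q}t^{q^*}\Big)^{\frac1{q'}}\big(\mu y^q\big)^{\frac1q}
		\le G^{\frac1{p'}}S^{\frac1p}+G^{\frac1{q'}}S^{\frac1q}\le2G^\delta S^{1-\delta},
	\end{align*}
	because $G\le S$ and $\frac1{q'}\ge\frac1{p'}\ge\delta$.

	Next, let $\theta:=\frac{q_*}{q}=1+\frac{q-1}{N-q}$. The functions $p_*,q_*,\theta,\mu$ are Lipschitz and $\mu|\log\mu|$ is bounded. So $|\nabla(\mu^\theta)|\le C\mu^{\theta-1}$, and differentiating $T=t^{p_*}+\mu^\theta t^{q_*}$ in $x$ gives
	\begin{align}\label{xder}
		T+|\nabla_xT|\le C\left[(1+|\log t|)\,T+\mu^{\theta-1}t^{q_*}\right].
	\end{align}
	If $t\ge1$, then $G\ge t\ge1$. We have $1+\log t\le CG^{\frac1N}$, $T\le2G^{1-\frac1N}$ and, by (H),
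	\begin{align*}
		\mu^{\theta-1}t^{q_*}=t^q\Big(\mu^{\frac{q^*}q}t^{q^*}\Big)^{\frac{q-1}N}\le G^{\frac q{p^*}+\frac{q-1}N}=G^{\frac qp-\frac1N}\le G.
	\end{align*}
	Hence the right-hand side of \eqref{xder} is at most $CG\le CG^\delta S^{1-\delta}$. If $t<1$, we use $q_*\ge p_*\ge1+\delta p^*$ to bound it by
	\[
		C(1+|\log t|)\,t^{p_*}\le C(1+|\log t|)\,t\,G^\delta\le Ct^{1-\delta}G^\delta\le CG^\delta S^{1-\delta}.\qedhere
	\]
\end{proof}

\begin{theorem}\label{thm-mod}
	Suppose \textup{(H)}. Then \eqref{main} holds for every $u\in\WH$.
\end{theorem}

\begin{proof}
	Replacing $u$ by $\min\{|u|,j\}$ does not increase $\varrho(u)$. By monotone convergence as $j\to\infty$, we may thus assume that $u$ is nonnegative and bounded. Then
	\begin{align*}
		X:=\int_\Omega\GG(x,u)\dx,\qquad Y:=\int_\Gamma\TT(x,u)\ds,\qquad \varrho:=\varrho(u)
	\end{align*}
	are finite. The map $(a,t)\mapsto|t|^a$ is of class $C^1$ on $(1,\infty)\times\R$, so $w:=\TT(\cdot,u)$ is a $C^1$-function of $(p_*,q_*,\theta,\mu,u)$. Hence $w\in W^{1,1}(\Omega)$, $\|w\|_{L^1(\Gamma)}=Y$ and
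	\begin{align*}
		\nabla w=\nabla_x\TT(x,u)+\partial_t\TT(x,u)\nabla u.
	\end{align*}
	Both $w$ and $\nabla w$ vanish a.\,e.\,on $\{u=0\}$, and $\GG(x,u)\le w^{N'}$. Now \eqref{W11}, Lemma \ref{lem-point} with $t=u$ and $y=|\nabla u|$, and H\"older's inequality yield a constant $C_0$ such that
	\begin{align}\label{key}
		X^{\frac1{N'}}+Y\le C_0X^\delta(X+\varrho)^{1-\delta}\le C_0(X+\varrho).
	\end{align}

	Put $X_0:=(2C_0)^{-N}$. If $X\le X_0$, then $C_0X\le\frac12X^{1/N'}$, and \eqref{key} gives
	\begin{align}\label{small}
		X^{\frac1{N'}}\le2C_0\varrho.
	\end{align}
	If $X>X_0$, choose by continuity $\lambda\in(0,1)$ with $\int_\Omega\GG(x,\lambda u)\dx=X_0$. Applying \eqref{small} to $\lambda u$ and using \eqref{scal}, we obtain $X_0^{1/N'}\le2C_0\lambda\varrho$ and then $X\le\lambda^{-m}X_0\le C\varrho^m$. In both cases
	\begin{align*}
		X\le C\max\big\{\varrho^{N'},\varrho^m\big\}.
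	\end{align*}
	We insert this into \eqref{key}. For $\varrho\ge1$ we get $X+Y\le C\varrho^m$. For $\varrho\le1$ we get $X\le C\varrho^{N'}\le C\varrho^{1+\eps}$ and $Y\le C\varrho^{\delta N'+1-\delta}=C\varrho^{1+\eps}$.
\end{proof}

The embeddings follow at once. The choice $(r,s,\ell,h)=(p^*,q^*,p_*,q_*)$ below is \eqref{emb}.

\begin{proposition}\label{prop-emb}
	Suppose \textup{(H)} and \textup{(E)}. Then the embeddings
	\begin{align*}
		\WH\hookrightarrow L^\Psi(\Omega)\quad\text{and}\quad\WH\hookrightarrow L^\Upsilon(\Gamma)
	\end{align*}
	are continuous. The first is compact if $r<p^*$ and $s<q^*$ on $\close$, and the second is compact if $\ell<p_*$ and $h<q_*$ on $\close$.
\end{proposition}

\begin{proof}
	On the unit ball of $\WH$ we have $\varrho(u)\le2+|\Omega|$. So continuity follows from \eqref{main}, \eqref{comp} and \eqref{normmod}.

	For compactness we may assume $\eta>0$, by taking the pair of exponents which is not involved equal to $(p,q)$. A bounded sequence in $\WH$ has a subsequence $\{u_n\}$ converging a.\,e.\,in $\Omega$ to some $u$. By \eqref{main} for $u_n-u_j$ and Fatou's lemma as $j\to\infty$, the integrals $\int_\Omega\GG(x,|u_n-u|)\dx$ are bounded. By \eqref{comp}, the functions $\Psi(\cdot,|u_n-u|)$ are then bounded in $L^{1/(1-\eta)}(\Omega)$. They tend to zero a.\,e., hence in $L^1(\Omega)$ by Vitali's theorem, and \eqref{normmod} gives $u_n\to u$ in $L^\Psi(\Omega)$. On $\Gamma$ the argument is the same, with $\TT$ and $\Upsilon$.
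\end{proof}

\section{A priori bounds for problems with subcritical growth}\label{S4}

In this section we prove a boundedness criterion, valid for all exponents in (E), and deduce the a priori bounds from it. The structure conditions are as follows, with positive constants $\alpha_1,\alpha_2,\alpha_3,\beta,\gamma$.
\begin{enumerate}
	\item[(D)] $\mathcal{A}\colon\Omega\times\R\times\R^N\to\R^N$ and $\mathcal{B}\colon\Omega\times\R\times\R^N\to\R$ are Carath\'eodory functions, and for a.\,a.\,$x\in\Omega$ and all $(t,\xi)\in\R\times\R^N$,
	\begin{enumerate}
		\item[(i)] $|\mathcal{A}(x,t,\xi)|\le\alpha_1\Big[|t|^{\frac{p^*}{p'}}+\mu^{\frac{N-1}{N-q}}|t|^{\frac{q^*}{q'}}+|\xi|^{p-1}+\mu|\xi|^{q-1}+1\Big]$,
		\item[(ii)] $\mathcal{A}(x,t,\xi)\cdot\xi\ge\alpha_2\HH(x,|\xi|)-\alpha_3\big[\Psi(x,|t|)+1\big]$,
		\item[(iii)] $|\mathcal{B}(x,t,\xi)|\le\beta\Big[|t|^{r-1}+\mu^{\frac sq}|t|^{s-1}+|\xi|^{\frac p{r'}}+\mu^{\frac1q+\frac1{s'}}|\xi|^{\frac q{s'}}+1\Big]$.
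	\end{enumerate}
	\item[(N)] $\mathcal{C}\colon\Gamma\times\R\to\R$ is a Carath\'eodory function, and for a.\,a.\,$x\in\Gamma$ and all $t\in\R$,
	\begin{align*}
		|\mathcal{C}(x,t)|\le\gamma\Big[|t|^{\ell-1}+\mu^{\frac hq}|t|^{h-1}+1\Big].
	\end{align*}
\end{enumerate}
For $\eta>0$ these include the hypotheses (D$_1$) and (N$_1$) of \cite{HW}. In problem \eqref{PD} we always take $\mathcal{C}:=0$ and $(\ell,h):=(p,q)$. Then (N) holds trivially, and $\eta>0$ just means that $r<p^*$ and $s<q^*$ on $\close$.

\begin{definition}
	Let $V:=\WHz$ for problem \eqref{PD} and $V:=\WH$ for problem \eqref{PN}. A weak solution is a function $u\in V$ such that
	\begin{align}\label{weak}
		\int_\Omega\mathcal{A}(x,u,\nabla u)\cdot\nabla\varphi\dx=\int_\Omega\mathcal{B}(x,u,\nabla u)\varphi\dx+\int_\Gamma\mathcal{C}(x,u)\varphi\ds\quad\text{for all }\varphi\in V.
	\end{align}
\end{definition}

The integrals in \eqref{weak} are finite by Young's inequality and Proposition \ref{prop-emb}. Given a weak solution $u$ and $\kappa>0$, we set $A_\kappa:=\{x\in\Omega:|u(x)|>\kappa\}$, $\Gamma_\kappa:=\{x\in\Gamma:|u(x)|>\kappa\}$ and
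\begin{align*}
	Z(\kappa):=\int_{A_\kappa}\big[1+\Psi(x,|u|)\big]\dx+\int_{\Gamma_\kappa}\big[1+\Upsilon(x,|u|)\big]\ds.
\end{align*}
The integrands do not depend on $\kappa$ and are integrable by Proposition \ref{prop-emb}. In particular, $Z$ is finite and nonincreasing.

\begin{proposition}\label{prop-crit}
	Suppose \textup{(H)}, \textup{(E)}, \textup{(D)} and \textup{(N)}, and let $\omega(K):=\max\{K^{-\eta},K^{-m}\}$. There is a constant $c_0>0$ with the following property. If $u$ is a weak solution of \eqref{PD} or \eqref{PN} and $K>0$ satisfies
	\begin{align}\label{crit}
		\omega(K)\left(Z(K)^\eps+Z(K)^{m-1}\right)\le c_0,
	\end{align}
	then $|u|\le2K$ a.\,e.\,in $\Omega$ and a.\,e.\,on $\Gamma$.
\end{proposition}

\begin{proof}
	\textbf{Step 1. The energy estimate.}
	Let $\kappa>0$ and $\varphi:=\operatorname{sign}(u)(|u|-\kappa)_+$. Then $|\varphi|\le|u|$ and $\nabla\varphi=\chi_{A_\kappa}\nabla u$, so $\varphi\in\WH$. In the Dirichlet case we even have $\varphi\in\WHz$. Indeed, let $u_j\in C_c^\infty(\Omega)$ tend to $u$ in $\WH$ and a.\,e. The corresponding truncations are Lipschitz with compact support, so they lie in $\WHz$ by mollification. They tend to $\varphi$ in $\WH$ by dominated convergence, since $\nabla u=0$ a.\,e.\,on $\{|u|=\kappa\}$.

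	We apply Young's inequality to $(|\xi|^p)^{1/r'}|t|$ and $(\mu|\xi|^q)^{1/s'}\mu^{1/q}|t|$. Together with $|t|\le1+|t|^r$ and $|t|\le1+|t|^\ell$, conditions (D)(iii) and (N) then give
	\begin{align*}
		|\mathcal{B}(x,t,\xi)|\,|t|\le\frac{\alpha_2}2\HH(x,|\xi|)+C\big[1+\Psi(x,|t|)\big],\qquad
		|\mathcal{C}(x,t)|\,|t|\le C\big[1+\Upsilon(x,|t|)\big].
	\end{align*}
	Testing \eqref{weak} with $\varphi$ and using (D)(ii), we obtain $\int_{A_\kappa}\HH(x,|\nabla u|)\dx\le CZ(\kappa)$. Since also $\int_{A_\kappa}|u|\dx\le Z(\kappa)$, this shows that
	\begin{align}\label{cacc}
		\varrho\big((|u|-\kappa)_+\big)\le CZ(\kappa)\quad\text{for all }\kappa>0.
	\end{align}

	\vskip5pt
	\textbf{Step 2. The recursion.}
	For $z\ge\min\{K,K^m\}$ we have $(1+z)^{1-\eta}\le2\omega(K)z$. Indeed, the left-hand side is at most $2z^{1-\eta}\le 2K^{-\eta}z$ if $K\ge1$, and at most $1+z\le2K^{-m}z$ if $K<1$. For $t>K$ this applies to $z=\GG(x,t)$ and $z=\TT(x,t)$, so \eqref{comp} yields
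	\begin{align}\label{comp2}
		1+\Psi(x,t)\le6\omega(K)\GG(x,t)\quad\text{and}\quad1+\Upsilon(x,t)\le6\omega(K)\TT(x,t)\quad\text{for }t>K.
	\end{align}
	Let $\kappa_n:=(2-2^{-n})K$ and $v_n:=(|u|-\kappa_n)_+$ for $n\ge0$. On $A_{\kappa_{n+1}}$ and on $\Gamma_{\kappa_{n+1}}$ we have
	\begin{align*}
		v_n\ge\Big(1-\frac{\kappa_n}{\kappa_{n+1}}\Big)|u|\ge2^{-n-2}|u|.
	\end{align*}
	We use \eqref{comp2} and \eqref{scal}, and then \eqref{main} and \eqref{cacc}, to get
	\begin{align}\label{rec}
		\begin{split}
			Z(\kappa_{n+1})&\le6\omega(K)2^{(n+2)m}\left[\int_\Omega\GG(x,v_n)\dx+\int_\Gamma\TT(x,v_n)\ds\right]\\
			&\le C_1\omega(K)2^{nm}\left(Z(\kappa_n)^{1+\eps}+Z(\kappa_n)^m\right),
		\end{split}
	\end{align}
	where $C_1$ is independent of $u$, $K$ and $n$.

	\vskip5pt
	\textbf{Step 3. Conclusion.}
	Let $c_0:=2^{-m/\eps}/C_1$. If $Z(K)=0$, there is nothing to prove. Otherwise put $z_n:=Z(\kappa_n)/Z(K)\le1$. Since $m>1+\eps$, inequalities \eqref{rec} and \eqref{crit} give
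	\begin{align*}
		z_{n+1}\le2^{-\frac m\eps}\,2^{nm}z_n^{1+\eps}.
	\end{align*}
	As $z_0=1$, induction yields $z_n\le2^{-nm/\eps}$. Hence $Z(2K)\le Z(\kappa_n)\to0$, so $A_{2K}$ and $\Gamma_{2K}$ are null sets.
\end{proof}

It remains to choose the level $K$. Under subcritical growth this can be done explicitly.

\begin{theorem}\label{thm-sub}
	Suppose \textup{(H)}, \textup{(E)}, \textup{(D)} and \textup{(N)} with $\eta>0$. There are constants $C,\tau_1,\tau_2>0$ such that every weak solution $u$ of \eqref{PD} or \eqref{PN} satisfies
	\begin{align*}
		\|u\|_{L^\infty(\Omega)}+\|u\|_{L^\infty(\Gamma)}\le C\max\left\{R^{\tau_1},R^{\tau_2}\right\},\quad\text{where }R:=\|u\|_{\Psi,\Omega}+\|u\|_{\Upsilon,\Gamma}.
	\end{align*}
	For problem \eqref{PD} the trace of $u$ vanishes, so that $R=\|u\|_{\Psi,\Omega}$.
\end{theorem}

\begin{proof}
	Let $M:=\int_\Omega\Psi(x,|u|)\dx+\int_\Gamma\Upsilon(x,|u|)\ds$. We may assume $M>0$. For $t>K$ both $\Psi(x,t)$ and $\Upsilon(x,t)$ are at least $\min\{1,K^m\}$, and therefore
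	\begin{align*}
		Z(K)\le2\max\{1,K^{-m}\}M.
	\end{align*}
	Put $a:=\frac{\eps}{2m(1+\eps)}$ and $b:=\frac{m-1}{\eta}>a$.

	If $M\le1$ and $K:=M^a$, then $Z(K)\le2M^{1-am}\le2$. The left-hand side of \eqref{crit} is thus at most $CM^{-am+\eps(1-am)}=CM^{\eps/2}$. So there is $M_0\in(0,1]$, independent of $u$, such that \eqref{crit} holds with this $K$ whenever $M\le M_0$.

	If $M>M_0$, let $K:=L(M/M_0)^b$ with $L\ge1$. Then $\omega(K)=L^{-\eta}(M/M_0)^{1-m}$ and $Z(K)\le2M/M_0$. The left-hand side of \eqref{crit} is at most $2^mL^{-\eta}$, so \eqref{crit} holds for some $L$ independent of $u$.

	In both cases Proposition \ref{prop-crit} gives
	\begin{align*}
		\|u\|_{L^\infty(\Omega)}+\|u\|_{L^\infty(\Gamma)}\le4K\le C\max\{M^a,M^b\}.
	\end{align*}
	By \eqref{normmod} we have $M\le2\max\{R,R^m\}$, and the assertion follows with $\tau_1=a$ and $\tau_2=mb$.
\end{proof}

\section{Boundedness for problems with critical growth}\label{S5}

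We now allow $\eta=0$. For $(r,s,\ell,h)=(p^*,q^*,p_*,q_*)$ we have $\frac1q+\frac1{s'}=\frac{N+1}N$, so that (D) and (N) become exactly the critical hypotheses (D$_2$) and (N$_2$) of \cite{HW}.

\begin{theorem}\label{thm-crit}
	Suppose \textup{(H)}, \textup{(E)}, \textup{(D)} and \textup{(N)}. Then every weak solution of \eqref{PD} or \eqref{PN} belongs to $L^\infty(\Omega)$ and has its trace in $L^\infty(\Gamma)$.
\end{theorem}

\begin{proof}
	We have $\omega(K)\le1$ for $K\ge1$, and $Z(K)\to0$ as $K\to\infty$ by dominated convergence. Hence \eqref{crit} holds for large $K$, and Proposition \ref{prop-crit} applies.
\end{proof}

\end{document}
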